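\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}~~}

\title{Short, thin and lanky spanners from a ruler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In STOC'13, Elkin and Solomon proved that for every $\rho\ge2$, every $n$-point constant-dimensional Euclidean or doubling metric has a $(1+\eps)$-spanner with $O(n)$ edges, degree $O(\rho)$, hop-diameter $O(\log_\rho n+\alpha(\rho))$ and weight $O(\rho\log_\rho n)\cdot\omega(MST)$, and that it can be built in $O(n\log n)$ time. This settled a conjecture of Arya et al.\ from STOC'95. The proof rests on an intricate transformation that makes spanners light. The simpler constructions of Chan, Li, Ning and Solomon treat only $\rho=O(1)$, and do not yield the transformation.

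We give a short proof of the entire tradeoff, and of the transformation for general metrics. The hierarchy of clusters used in earlier proofs of the weight bound is replaced by one explicit rule. We mark an approximate minimum spanning tree by depth, as one marks a ruler, and at each scale we select the endpoints of the marked edges that are not too long. The rule is analyzed in three lemmas of a few lines each.
\end{abstract}

\section{Introduction}

\head{1.1~~Euclidean and Doubling Metrics.}
Let $(P,\delta)$ be an $n$-point metric, and let $G$ be a graph on $P$ in which an edge $(p,q)$ has weight $\omega(p,q)=\delta(p,q)$. We call $G$ a \emph{$t$-spanner} with \emph{(hop-)diameter} at most $\Lambda$ if any two points $p,q$ are joined in $G$ by a path that has weight at most $t\cdot\delta(p,q)$ and at most $\Lambda$ edges. The \emph{degree} of $G$ is its maximum vertex degree. Its \emph{lightness} is its total weight $\omega(G)$ divided by the weight $\omega(MST)$ of a minimum spanning tree of the metric. The metric has \emph{doubling dimension} at most $d$ if each of its balls is covered by $2^d$ balls of half the radius. Finite subsets of $\mathbb R^d$ have doubling dimension $O(d)$.

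Arya et al.\ \cite{ADMSS95} built Euclidean $(1+\eps)$-spanners with constant degree, diameter $O(\log n)$ and lightness $O(\log^2 n)$. They conjectured that the lightness can be lowered to $O(\log n)$. The conjecture is the case $\rho=2$ of the following theorem, in which $\alpha$ is the inverse-Ackermann function.

\begin{theorem}[Elkin and Solomon \cite{ES}]\label{main}
Fix $d\ge1$ and $\eps>0$. For every $n$-point subset of $\mathbb R^d$, or more generally every $n$-point metric of doubling dimension $O(d)$, and for every $\rho\ge2$, one can build in $O(n\log n)$ time a $(1+\eps)$-spanner with $O(n)$ edges, degree $O(\rho)$, diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $O(\rho\log_\rho n)$.
\end{theorem}

We give a new proof of this theorem. It also recovers the dependence on $d$ and $\eps\le1/2$ stated in \cite{ES}: the constant in the diameter is absolute, and the other constants are $\eps^{-O(d)}$.

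\head{1.2~~General Metrics.}
Elkin and Solomon derive Theorem \ref{main} from a transformation that works in every metric. It turns any spanner algorithm into one that produces light spanners, with little loss in the other parameters. Nearly all of their paper is devoted to this transformation. We reprove it, with slightly better bounds, as Theorem \ref{transform}.

\head{1.3~~Our and Previous Techniques.}
The general scheme is due to Chandra et al.\ \cite{CDNS95}. For each distance scale $j$, choose a small set $Q_j$ of \emph{representatives}, run the given algorithm on $Q_j$, and discard the edges that are too long for that scale. To keep the diameter small, one adds a light graph through which points reach nearby representatives in few hops \cite{ES}. We retain both ideas.

The difficulty lies in the degree, since a point may be a representative at many scales. In \cite{ES} the representatives come from intervals of a Hamiltonian path. A point can be far from all others along this path while being close to them in the metric, and then it is needed at scale after scale. To relieve such points, \cite{ES} moves clusters around a hierarchy after a delay. This calls for zombies, incubators, cages, kernels and several load counters.

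We use a tree instead of a path. It is a standard fact that the MST path between $p$ and $q$ has no edge longer than $\delta(p,q)$. Up to a constant factor, this remains true after the degree of the tree is reduced to~3. Now mark the tree like a ruler: the marks of scale $j$ lie at the depths that are divisible by $\rho^j$ but not by $\rho^{j+1}$. An edge can carry at most one mark of a scale that exceeds its length. At scales far below its length the edge can be \emph{ignored}, because no tree path that matters at these scales uses it. So each edge is relevant at only $O(1)$ scales, and we take its endpoints as representatives at exactly those scales. Each scale is handled independently of the others.

This choice of representatives is our contribution. The other ingredients are known or are adapted from known constructions, and we credit them where they appear.

\head{1.4~~Related Work.}
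Simpler proofs of the conjecture of Arya et al.\ were found by Chan, Li and Ning \cite{CLN12} and by Solomon \cite{Sol12}; see also their joint paper \cite{CLNS15}. Both shortcut the low levels of a net-tree. The shorter argument, that of \cite{Sol12}, starts from the bounded-degree spanner of Gottlieb and Roditty \cite{GR08}, and depends on its internal structure for both the diameter and the weight. Our proof does not use that spanner. Table \ref{tab} compares the proofs.

More recently, Chang et al.\ \cite{CCLST25} constructed light tree covers of bounded degree for doubling metrics. Applying Theorem \ref{tree} below to each of their trees gives the existential part of Theorem \ref{main} (compare \cite{BM25}). That route relies on a much deeper result, which by itself yields $(1+\eps)$-spanners of constant lightness.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|c|c|l|}
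\hline
Reference & Range of $\rho$ & General transformation & Degree is controlled by\\
\hline
Elkin and Solomon \cite{ES} & all & yes & delayed merging of clusters\\
Chan, Li and Ning \cite{CLN12} & $O(1)$ & no & relabeled net-tree, single-sink spanners\\
Solomon \cite{Sol12} & $O(1)$ & no & the structure of the spanner of \cite{GR08}\\
\hline
{\bf New} & {\bf all} & {\bf yes} & {\bf marks on one tree}\\
\hline
\end{tabular}
\caption{\label{tab}\footnotesize Proofs of the conjecture of Arya et al.}
\end{table}

\head{1.5~~Structure of the Paper.}
Section \ref{alg} describes the transformation. Section \ref{analysis} analyzes it and derives Theorem \ref{main}. The two appendices prove the two known tools stated next. With them, the argument relies only on net-trees and on the classical inverse-Ackermann shortcutting of trees. No result of \cite{ES} is assumed.

\head{1.6~~Preliminaries.}
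We assume that $\rho$ is an integer with $2\le\rho\le n$. Replacing $\rho$ by $\min\{\lfloor\rho\rfloor,n\}$ increases none of the claimed bounds by more than a constant factor. Distance evaluations and arithmetic operations, including rounding, take constant time. For a weighted tree $T$, we write $|T|$ for its number of vertices and $\delta_T$ for its path metric.

The first tool concerns tree metrics only. It is proved in Appendix \ref{app:tree}.

\begin{theorem}[\cite{SE10}]\label{tree}
Let $T$ be a weighted tree with at most $n$ vertices and degree $D$. In $O(|T|\log n)$ time one can build a $1$-spanner for $\delta_T$ with $O(|T|)$ edges, degree $O(D+\rho)$, diameter $O(\log_\rho n+\alpha(\rho))$ and weight $O(\rho\log_\rho n)\cdot\omega(T)$.
\end{theorem}

The second tool is the input to the transformation, and it says nothing about weight. The Euclidean case is from \cite{ADMSS95,SE10}, and the doubling case is deduced in \cite{ES} from \cite{GR08,SE10}. Appendix \ref{app:basic} gives a direct proof.

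\begin{theorem}\label{basic}
Let $(P,\delta)$ be an $n$-point metric of doubling dimension at most $d$, where $d\ge1$, and let $0<\eps\le1/2$. For every $Q\subseteq P$ one can build in $\eps^{-O(d)}|Q|\log n$ time a $(1+\eps)$-spanner for $Q$ with $\eps^{-O(d)}|Q|$ edges, degree $\eps^{-O(d)}\rho$ and diameter $O(\log_\rho n+\alpha(\rho))$.
\end{theorem}

We can now state the transformation.

\begin{theorem}\label{transform}
Let $(P,\delta)$ be any $n$-point metric, and let $t\ge1$, $0<\eps\le1$ and $\rho\ge2$. Suppose that for every $Q\subseteq P$, Algorithm $BasicSp$ builds in time at most $\theta|Q|$ a $t$-spanner for $Q$ with at most $s|Q|$ edges, degree at most $\Delta$ and diameter at most $\Lambda$. Then in $O(\theta n+n\log n)$ time one can build a $(t+\eps)$-spanner for $P$ with $O(sn)$ edges, degree $O(\Delta(1+\log_\rho(t/\eps))+\rho)$, diameter $\Lambda+O(\log_\rho n+\alpha(\rho))$ and lightness $O(s\rho\log_\rho n\cdot t^3/\eps)$.
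\end{theorem}

In \cite{ES} the size and running time of $BasicSp$ are bounded by convex functions $SpSz$ and $SpTm$ that vanish at zero. This implies our hypothesis, with $s=SpSz(n)/n$ and $\theta=SpTm(n)/n$. Our terms $sn$ and $\theta n$ save a factor of $\log_\rho(t/\eps)$ over \cite{ES}.

\section{Algorithm $RulerSp$}\label{alg}

We build a tree in Section \ref{sec:tree}, read the representatives off it in Section \ref{sec:reps}, and assemble the spanner in Section \ref{sec:spanner}.

\subsection{The Tree}\label{sec:tree}

The following lemma is the folklore device of chaining siblings in a minimum spanning tree.

\begin{lemma}\label{mst}
In $O(\theta n+n\log n)$ time one can build a spanning tree $T$ of $P$ with degree at most $3$ and $\omega(T)\le2t\cdot\omega(MST)$, such that for all $p,q\in P$, every edge on the path in $T$ from $p$ to $q$ has weight at most $2t\cdot\delta(p,q)$.
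\end{lemma}

\begin{proof}
Run $BasicSp$ on $P$, and find a minimum spanning tree $T_0$ of the resulting spanner by Prim's algorithm with Fibonacci heaps. Then $\omega(T_0)\le t\cdot\omega(MST)$. Let $e$ lie on the path in $T_0$ from $p$ to $q$. A $t$-spanner path from $p$ to $q$ crosses the cut defined by $e$, and $e$ is a lightest spanner edge in this cut. Hence $\omega(e)\le t\cdot\delta(p,q)$.

Root $T_0$. For each vertex $u_0$, sort its children $u_1,\dots,u_k$ by non-decreasing distance from $u_0$, and replace each edge $(u_0,u_i)$ by $(u_{i-1},u_i)$. In the resulting tree $T$, a vertex is adjacent only to its first child, its next sibling, and its previous sibling or parent. We have $\delta(u_{i-1},u_i)\le2\delta(u_0,u_i)$, so $\omega(T)\le2\omega(T_0)$. For the same reason, $u_0$ and $u_i$ are connected in $T$ by edges of weight at most $2\delta(u_0,u_i)$ each. So $p$ and $q$ are connected in $T$ by edges of weight at most $2t\cdot\delta(p,q)$ each.
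\end{proof}

\subsection{Representatives}\label{sec:reps}

Choose the unit of length so that $\omega(T)=n$, and set
\[
\ell=\lfloor\log_\rho n\rfloor,\qquad c=24t/\eps,\qquad \tau_j=2tc\rho^{j+1}\quad(0\le j\le\ell).
\]
Root $T$, and regard each edge as a segment whose length is its weight. A \emph{location} is a point on one of these segments, and its \emph{depth} is its distance from the root along $T$. An edge \emph{holds} all of its locations except its upper endpoint.

\begin{definition}\label{marks}
Let $1\le j\le\ell$. A location $x$ is a \emph{$j$-mark} if
\begin{enumerate}
\item the depth of $x$ is an integer multiple of $\rho^j$, but not of $\rho^{j+1}$; and
\item some path of length $\rho^j$ descends from $x$ in $T$.
\end{enumerate}
An edge of $T$ is \emph{$j$-active} if it holds a $j$-mark and has weight at most $\tau_j$. The set $Q_j$ consists of the endpoints of the $j$-active edges. We also set $Q_0=P$.
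\end{definition}

\subsection{The Spanner}\label{sec:spanner}

For each $0\le j\le\ell$, run $BasicSp$ on $Q_j$ and delete the edges of weight greater than $\tau_j$. Call the resulting graph $G_j$. Let $H$ be the graph given by Theorem \ref{tree} for $T$. We weight its edges by $\delta$, which can only make them lighter, since $\delta\le\delta_T$. The algorithm returns
\[
G=H\cup G_0\cup G_1\cup\dots\cup G_\ell.
\]

\section{Analysis}\label{analysis}

Section \ref{sec:marks} establishes three properties of the representatives. Each of the next three sections uses one of them to bound parameters of $G$.

\subsection{Marks}\label{sec:marks}

We show that representatives are few, that one is nearby whenever it is needed, and that they are seldom reused.

\begin{lemma}\label{few}
For every $0\le j\le\ell$, we have $|Q_j|\le2n/\rho^j$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. For $j\ge1$, choose a descending path of length $\rho^j$ from each $j$-mark. Paths from distinct marks of equal depth are disjoint, and unequal depths of $j$-marks differ by at least $\rho^j$. So the paths have disjoint interiors, and there are at most $\omega(T)/\rho^j=n/\rho^j$ of them. Each mark is held by one edge.
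\end{proof}

\begin{lemma}\label{near}
Let $1\le j\le\ell$, and let $p,q\in P$ satisfy $c\rho^j\le\delta(p,q)\le c\rho^{j+1}$. Then $\delta_T(p,p')\le6\rho^j$ for some $p'\in Q_j$.
\end{lemma}

\begin{proof}
The path $\Pi$ in $T$ from $p$ to $q$ has length at least $c\rho^j\ge6\rho^j$. It consists of an ascending part followed by a descending part. So its initial portion of length $6\rho^j$ contains a vertical subpath of length $3\rho^j$, whose depths form an interval $[a,a+3\rho^j]$. The interval $(a,a+2\rho^j]$ contains two consecutive multiples of $\rho^j$, and one of them is not a multiple of $\rho^{j+1}$. The location on the subpath at this depth is a $j$-mark, and it is held by an edge $e$ of $\Pi$. By Lemma \ref{mst}, $\omega(e)\le2t\cdot\delta(p,q)\le\tau_j$, so $e$ is $j$-active. Let $p'$ be the endpoint of $e$ that comes first on $\Pi$.
\end{proof}

\begin{lemma}\label{rare}
Each edge of $T$ is $j$-active for at most $\gamma=3+\log_\rho(2tc)$ values of $j$.
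\end{lemma}

\begin{proof}
Let $e$ be active for $j_1<\dots<j_k$, where $k\ge2$. It holds a $j_{k-1}$-mark and a $j_k$-mark, and their depths are distinct multiples of $\rho^{j_{k-1}}$. Therefore
\[
\rho^{j_{k-1}}\le\omega(e)\le\tau_{j_1}=2tc\rho^{j_1+1},
\]
and so $k-2\le j_{k-1}-j_1\le1+\log_\rho(2tc)$.
\end{proof}

\subsection{Number of Edges, Weight, and Running Time}

\begin{lemma}\label{size}
The graph $G$ has $O(sn)$ edges and lightness $O(s\rho\log_\rho n\cdot t^3/\eps)$. It can be built in $O(\theta n+n\log n)$ time.
\end{lemma}

\begin{proof}
By Lemma \ref{few}, $\sum_j|Q_j|\le4n$. So the graphs $G_j$ have at most $4sn$ edges in total, and building them takes $O(\theta n)$ time. Moreover,
\[
\omega(G_j)\le s\cdot\frac{2n}{\rho^j}\cdot\tau_j=4stc\rho\cdot\omega(T)=O(s\rho t^3/\eps)\cdot\omega(MST),
\]
and there are $\ell+1=O(\log_\rho n)$ such graphs. Since spanners are connected, $s\ge1/2$. Hence the size, weight and construction time of $H$ are also within the claimed bounds.

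It remains to compute the sets $Q_j$. In linear time, find the depth of each vertex and the maximum depth in its subtree. An edge holds a $j$-mark exactly when the highest location that it holds and that satisfies condition~1 exists and satisfies condition~2. This takes constant time to test, for a total of $O(n\ell)$.
\end{proof}

\subsection{Stretch and Diameter}

\begin{lemma}\label{stretch}
Any two points $p,q\in P$ are joined in $G$ by a path that has weight at most $(t+\eps)\delta(p,q)$ and at most $\Lambda+O(\log_\rho n+\alpha(\rho))$ edges.
\end{lemma}

\begin{proof}
If $\delta(p,q)<c\rho$, then the path that $BasicSp$ provides for $p,q\in Q_0$ has weight at most $tc\rho\le\tau_0$, so all of it survives in $G_0$.

Otherwise $c\rho^j\le\delta(p,q)<c\rho^{j+1}$ for some $j\ge1$, and $j\le\ell$ because $\delta(p,q)\le\omega(T)=n$. Lemma \ref{near} gives $p',q'\in Q_j$ with $\delta_T(p,p'),\delta_T(q,q')\le6\rho^j$. In particular,
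\[
\delta(p',q')\le\delta(p,q)+12\rho^j\le2c\rho^{j+1}=\tau_j/t.
\]
So the path that $BasicSp$ provides for $p',q'\in Q_j$ survives in $G_j$. Go from $p$ to $p'$ in $H$, follow this path to $q'$, and go from $q'$ to $q$ in $H$. The number of edges is as claimed, and the weight is at most
\[
12\rho^j+t\bigl(\delta(p,q)+12\rho^j\bigr)\le t\cdot\delta(p,q)+\eps c\rho^j\le(t+\eps)\delta(p,q).\qedhere
\]
\end{proof}

\subsection{Degree}

\begin{lemma}\label{degree}
The degree of $G$ is $O(\Delta(1+\log_\rho(t/\eps))+\rho)$.
\end{lemma}

\begin{proof}
A point is incident on at most three edges of $T$. By Lemma \ref{rare}, it belongs to at most $1+3\gamma$ of the sets $Q_0,\dots,Q_\ell$. Each of them adds at most $\Delta$ to its degree, and $H$ adds $O(\rho)$. Finally, $\gamma=3+\log_\rho(48t^2/\eps)=O(1+\log_\rho(t/\eps))$.
\end{proof}

\head{Deriving Theorems \ref{transform} and \ref{main}.}
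Lemmas \ref{size}, \ref{stretch} and \ref{degree} together prove Theorem \ref{transform}. For Theorem \ref{main} we may assume that $\eps\le1/2$. Use the algorithm of Theorem \ref{basic} as $BasicSp$, and apply both Theorems \ref{basic} and \ref{transform} with $\eps/2$ in place of $\eps$. Then
\[
t=1+\eps/2,\quad s=\eps^{-O(d)},\quad\theta=\eps^{-O(d)}\log n,\quad\Delta=\eps^{-O(d)}\rho,\quad\Lambda=O(\log_\rho n+\alpha(\rho)).
\]
In $\eps^{-O(d)}n\log n$ time we obtain a $(1+\eps)$-spanner with $\eps^{-O(d)}n$ edges, degree $\eps^{-O(d)}\rho$, diameter $O(\log_\rho n+\alpha(\rho))$ and lightness $\eps^{-O(d)}\rho\log_\rho n$.\qed

\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of Theorem \ref{tree}}\label{app:tree}

We follow the recursion of \cite{SE10}. It becomes shorter if one splits into about $\sqrt\rho$ parts, because a clique on the separator is then affordable. We use the following classical result, which bounds neither degree nor weight.

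\begin{theorem}[\cite{Cha87,AS87}; see {\cite[Chapter 12]{NS07}}]\label{chazelle}
The metric of an $m$-vertex tree has a $1$-spanner with $O(m)$ edges and diameter $O(\alpha(m))$, which can be built in $O(m\log m)$ time.
\end{theorem}

\head{Construction.}
Root $T$, include all of its edges, and let $k=\lceil\sqrt\rho\,\rceil\ge2$. A \emph{piece} is a subtree $F$ with at most two edges of $T$ leaving it. The endpoints of these edges in $F$ are its \emph{gates}. Starting from $F=T$, we assign to each piece a set $X(F)$ of its vertices that includes its gates.

If $|F|\le k^2$, we call $F$ \emph{small}, let $X(F)$ consist of all its vertices, and apply Theorem \ref{chazelle} to $F$.

Otherwise, scan $F$ bottom-up. Whenever the remaining subtree of a vertex has more than $|F|/k$ vertices, select that vertex and cut the subtree off. Fewer than $k$ vertices are selected. Add the gates and close the set under least common ancestors, which at most doubles its size. This is $X(F)$, and we put a clique on it. Each component of $F-X(F)$ has at most $|F|/k$ vertices, and all edges that leave it end in $X(F)$. At most one of these edges goes up. At most one goes down, since the lower endpoints of two such edges would have their least common ancestor inside the component. So the components are pieces, and we recurse on them.

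\head{Degree, weight, size and time.}
The recursion has $O(\log_\rho n)$ levels. Each vertex lies in exactly one set $X(F)$, and each piece adds $O(k^2)=O(\rho)$ edges, all within $X(F)$. This gives the degree bound. Each of these edges has weight at most $\omega(F)$, and the pieces of one level are disjoint. This gives the weight bound.

Small pieces add $O(|T|)$ edges in total. For any other piece $F$, charge $O(k^2/|F|)$ edges to each of its vertices. The sizes of the pieces that charge a given vertex exceed $k^2$ and decrease geometrically, so the vertex is charged $O(1)$ in total. The running time is $O(|T|)$ per level, plus $O(|T|\log n)$ for the small pieces.

\head{Diameter.}
We claim that each $u\in F$ is joined to each $x\in X(F)$ by a path of weight $\delta_T(u,x)$ with at most $2h+O(\alpha(\rho))$ edges, where $h$ is the height of the recursion below $F$. This is clear if $F$ is small or $u\in X(F)$. Otherwise, the tree path from $u$ to $x$ leaves the component of $F-X(F)$ that contains $u$ through a gate of that component. Reach this gate by induction, take one tree edge into $X(F)$, and take at most one clique edge to $x$. This proves the claim.

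Now let $u,v$ be any two vertices, and let $F$ be the smallest piece of the recursion that contains both. The tree path between them meets $X(F)$, so two applications of the claim complete the proof.\qed

\section{Proof of Theorem \ref{basic}}\label{app:basic}

We take the standard net-tree spanner \cite{GGN04,CGMZ05}, turn its stars into trees of small degree, and shortcut these trees. The treatment of the stars adapts the degree reduction of \cite{CGMZ05} and the single-sink spanners of \cite{ADMSS95,CLN12}. The set $Q$ has doubling dimension at most $2d$. We use net-trees in the following form.

\begin{theorem}[\cite{HM06,CG06}]\label{nets}
There is an absolute constant $b\ge1$ such that in $2^{O(d)}|Q|\log n$ time one can compute a rooted tree on $Q$ with parent function $\pi$, and radii $r(x)>0$ that are infinite only at the root, satisfying:
\begin{enumerate}
\item $\delta(x,y)\ge\min\{r(x),r(y)\}$ for all distinct $x,y$;
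\item $\delta(x,\pi(x))\le b\cdot r(x)$ and $r(\pi(x))\ge2r(x)$ for every $x$ other than the root.
\end{enumerate}
\end{theorem}

To read this off Definition 2.1, Proposition 2.2 and Theorem 3.1 of \cite{HM06}, let $u$ be the parent of the highest node represented by $x$, and let $i$ be the level of $u$. Take $\pi(x)$ to be the representative of $u$, $r(x)=11^{i-1}/4$ and $b=100$. The time bound of \cite{HM06} holds in expectation; for deterministic constructions see \cite{CG06,CSS24}. All other steps in this paper are deterministic.

\head{Arcs.}
Let $\eta=\eps/6$, $K=4b(1+1/\eta)$ and $m=\lceil(4K/\eta)^d\rceil=\eps^{-O(d)}$. Iterating the definition of doubling dimension shows that, for every $R>0$,
\begin{equation}\label{pack}
\text{a ball of radius $R$ contains at most $m$ points with pairwise distances at least $\eta R/K$.}
\end{equation}
Order $Q$ by non-increasing radius. Draw an \emph{arc} $x\to y$ if $y$ precedes $x$ and $\delta(x,y)\le Kr(x)$. In particular, $x\to\pi(x)$ is an arc. The points that precede $x$ are at pairwise distances at least $r(x)$, so by \eqref{pack} at most $m$ arcs leave $x$.

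\head{Construction.}
Let $X$ be a set of points that have arcs into $y$, sorted as $x_1,x_2,\dots$ by non-decreasing distance from $y$. Define a tree $S(y,X)$ by joining $x_i$ to $y$ if $i\le m$, and to $x_{i-m}$ otherwise. For $i>m$ and $R=\delta(x_i,y)$, we have $\delta(x_{i-m},y)<\eta R$. Indeed, otherwise the $m+1$ points $x_{i-m},\dots,x_i$ would all have radius at least $\eta R/K$, contradicting \eqref{pack}. By the triangle inequality, the path in $S(y,X)$ from any $x\in X$ to $y$ therefore has weight at most
\begin{equation}\label{sink}
(1+2\eta+2\eta^2+\cdots)\,\delta(x,y)\le(1+3\eta)\,\delta(x,y).
\end{equation}

For each $y$, let $S_y=S(y,\{x:x\to y\})$. Also let $S=\bigcup_yS(y,\pi^{-1}(y))$, which is a spanning tree of $Q$. Apply Theorem \ref{tree} to $S$ and to every $S_y$, and return the union of the results, weighted by $\delta$. Each of these trees has degree at most $m+2$, and each point lies in at most $m+2$ of them. So the union has $O(m|Q|)$ edges and degree $O(m(m+\rho))$.

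\head{Stretch and diameter.}
Start with a pair $p,q$ of distinct points. As long as the two current points are not joined by an arc, replace the later one by its parent. The two points stay distinct, so we end at an arc between an ancestor $x$ of $p$ and an ancestor $y$ of $q$. Let $W$ be the total weight of the parent edges that were climbed.

We claim that $W\le\eta\cdot\delta(p,q)$. Suppose that some point was replaced, and let $\sigma$ be the radius of the last such point. All replaced points have radius at most $\sigma$, so $W\le2b(\sigma+\sigma/2+\cdots)=4b\sigma$. Before the last step the two points were more than $K\sigma$ apart. Hence $\delta(p,q)\ge K\sigma-W\ge4b\sigma/\eta\ge W/\eta$, as claimed.

Go from $p$ to $x$ in $S$, from $x$ to $y$ in $S_x$ or $S_y$ according to the direction of the arc, and from $y$ to $q$ in $S$. By \eqref{sink}, the weight of this walk is at most
\[
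(1+3\eta)\bigl(W+\delta(x,y)\bigr)\le(1+3\eta)(1+2\eta)\,\delta(p,q)\le(1+\eps)\,\delta(p,q).
\]
By Theorem \ref{tree}, each of its three parts can be traversed in $O(\log_\rho n+\alpha(\rho))$ hops at no extra weight.

\head{Running time.}
Given the arcs, the construction takes $O(m|Q|\log n)$ time. We find the arcs with neighbor lists, as in \cite{HM06}. Process the points in order, and keep for each point a list of its neighbors along the arcs found so far.

Suppose that $x\to y$. Put $y'=y$ if $r(y)\ge2r(x)$, and $y'=\pi(y)$ otherwise. Both $\pi(x)$ and $y'$ have radius at least $2r(x)$, and their distance is at most $(K+3b)r(x)\le2Kr(x)$. So either they coincide, or they are joined by an arc that is found before $x$ is processed.

To process $x$, scan the list of $\pi(x)$ and drop the points farther than $2Kr(x)$ from $\pi(x)$. They will not be needed in this list again, since later radii are no larger. By \eqref{pack}, at most $m$ points remain. These points and $\pi(x)$ are the candidates for $y'$. Test each candidate, and also its processed children of radius less than $2r(x)$. These are its most recently processed children, and by \eqref{pack} there are at most $m$ of them. Each list entry is dropped at most once, so after sorting, all arcs are found in $O(m^2|Q|)$ time.\qed

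\end{document}
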